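\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\gam}{\gamma}
\newcommand{\wh}{\widehat}

\title{On Sums of Five and Six Squares from a Dense Set of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a set of primes of relative lower density greater than $\frac23$. We show that every large $n\equiv 6 \pmod{24}$ is a sum of six squares of elements of $A$, and that every large $n\equiv 5\pmod{24}$ with $n\not\equiv\pm2\pmod 5$ is a sum of five. In both statements $\frac23$ is best possible.
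\end{abstract}

\maketitle

\section{Introduction}

Hua \cite{hua} proved that, for $s\ge5$, every large $n\equiv s\pmod{24}$ is a sum of $s$ squares of primes. What proportion of the primes can be thrown away without destroying this property?

For a set $A$ of primes, put $\underline d(A):=\liminf_{x\to\infty}|A\cap[1,x]|/\pi(x)$. Let $d_s$ be the infimum of those $d$ for which $\underline d(A)>d$ forces every large $n\equiv s\pmod{24}$ to be a sum of $s$ squares of elements of $A$. Subtracting the square of a fixed prime shows $d_{s+1}\le d_s$.

The corresponding question for Vinogradov's three primes theorem was studied by Li and Pan \cite{lipan} and settled by Shao \cite{shao}, who found the threshold $\frac58$. For squares, Gao \cite{gao} proved $d_{44}\le\frac34$, and Zhao \cite{zhao1} obtained bounds for $s\ge8$. Lim \cite{lim} proved $d_{13}\le 1/\sqrt2$, and Tan \cite{tan} proved $d_5\le2/\sqrt5$.

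In October 2026, Lacey, Mousavi, Rahimi, and Vempati \cite{lmrv} posed the problem of determining $d_s$. They proved $\frac7{10}\le d_5\le 0.817$, and $\frac12\le d_s\le1/\sqrt2$ for $s\ge8$. Most recently, Zhao \cite{zhao2} proved $d_5\le\frac{299}{399}=0.749\ldots$, which thereby became the best bound for $d_6$ as well.

We find the exact threshold for five squares in three of the five residue classes modulo $5$, and we deduce the value of $d_6$.

\begin{theorem}\label{five}
If $\underline d(A)>\frac23$, then every sufficiently large $n\equiv5\pmod{24}$ with $n\equiv0,1$, or $4\pmod5$ is a sum of five squares of elements of $A$. In each of these three classes, the conclusion fails for a set of density $\frac23$.
\end{theorem}

\begin{theorem}\label{six}
We have $d_6=\frac23$. In particular, $d_s\le\frac23$ for every $s\ge6$.
\end{theorem}

The example for Theorem \ref{five} is
$$A:=\{p: p^2\equiv1\text{ or }2\pmod7\}.$$
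It has density $\frac23$, and a sum of five terms from $\{1,2\}$ is never $4$ modulo $7$. The example for Theorem \ref{six} is
$$A:=\{p>7: p^2\equiv1\pmod5\ \text{ or }\ p^2\equiv1\pmod 7\},$$
which also has density $\frac23$. If six squares of its elements sum to $n\equiv3\pmod5$, then exactly four of them are $-1$ modulo $5$, and these four are $1$ modulo $7$. Two nonzero squares modulo $7$ never sum to $0$, so $n\not\equiv4\pmod7$.

We do not determine $d_5$. Since $d_5\ge\frac7{10}$, Theorem \ref{five} shows that its value is decided by the classes $n\equiv\pm2\pmod5$ alone.

The proof begins with a weighted modular problem, which we solve one prime at a time by sorting the weights and applying the Cauchy--Davenport theorem. This scheme goes back to \cite{lipan,shao}. In \cite{lmrv} it is run under the condition that five local densities sum to more than $4$, and in \cite{zhao2} under a piecewise linear condition centred at $\frac{14}{19}$. We show that, at every prime $p\ge11$, it is enough for the densities to be positive with sum more than $3$. This needs one input beyond Cauchy--Davenport, Lemma \ref{four}.

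To pass to the primes, we record $A$ by its densities on residue classes inside short intervals, as Chase \cite{chase} does for sumsets containing a square. We choose the intervals by averaging over spheres in $\R^3$. On such a sphere each coordinate is uniformly distributed, so lower density can be used with no loss. Green's transference method \cite{green} finishes the proof; the estimates for it are quoted from Chow \cite{chow} and Salmensuu \cite{salmensuu}.

\section{Notation}

We write $[N]:=\{1,\dots,N\}$, $x_+:=\max(x,0)$, and $e(\theta):=e^{2\pi i\theta}$. The average of a function $f$ over its finite domain is $\E f$. For finitely supported $F:\Z\to\R$, put $\wh F(\theta):=\sum_mF(m)e(m\theta)$. Norms of $\wh F$ are taken on $\R/\Z$, and convolution on $\Z$ is unnormalized.

Let $H_q$ be the set of squares of units in $\Z/q\Z$. Given $f_1,\dots,f_5:H_q\to[0,1]$, a \emph{heavy representation} of $n\in\Z/q\Z$ is a tuple $(x_1,\dots,x_5)\in H_q^5$ with
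$$\sum_ix_i=n,\qquad \min_if_i(x_i)>0,\qquad\sum_if_i(x_i)>3.$$

\section{The Modular Problem}

The prime $5$ is treated in Section \ref{primes}, together with the sizes of the summands. Here we deal with all other primes.

\begin{definition}
A vector $\gam\in[0,1]^5$ is \emph{good} if one of the following holds.
\begin{enumerate}
\item[(a)] $\min_i\gam_i>0$, \ $\max_i\gam_i>\frac23$, \ $\sum_i\gam_i>3$, \ and \ $\sum_i\gam_i+\min_i\gam_i>\frac{10}3$.
\item[(b)] After reordering, $\gam_1+\gam_2+\gam_3>2$ and $\gam_4+\gam_5>1$.
\end{enumerate}
\end{definition}

The good vectors form a relatively open subset of $[0,1]^5$. Each of them has positive entries with sum greater than $3$.

\begin{theorem}\label{modular}
Let $q=2^a\cdot21\cdot q'$, where $a\ge3$ and $q'$ is squarefree and coprime to $210$. Suppose $f_1,\dots,f_5:H_q\to[0,1]$ are such that $(\E f_1,\dots,\E f_5)$ is good. Then every $n\equiv5\pmod{24}$ has a heavy representation modulo $q$.
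\end{theorem}

We start with an inequality for four summands.

\begin{lemma}\label{four}
Let $p\ge11$ be prime, let $n\in\Z/p\Z$, and let $F_1,\dots,F_4:H_p\to\R$. Then there are $x_i\in H_p$ with $x_1+\dots+x_4=n$ and $\sum_iF_i(x_i)\ge\sum_i\E F_i$.
\end{lemma}

\begin{proof}
Write $H=H_p$ and $k=|H|=\frac{p-1}2$, and let $\chi$ be the Legendre symbol. Let $R(y)$ count the pairs in $H^2$ with sum $y$. For $y\ne0$, the identity $\sum_x\chi(x(y-x))=-\chi(-1)$ gives
$$R(y)=\tfrac14\big(p-2-2\chi(y)-\chi(-1)\big).$$

Suppose $p\equiv1\pmod4$. Then $p\ge13$ and $-1\in H$, so $R(y)>0$ for all $y$, including $y=0$. Choose $y\in\Z/p\Z$ uniformly. Then choose $(x_1,x_2)$ uniformly among the pairs with sum $y$, and $(x_3,x_4)$ uniformly among those with sum $n-y$. The law of each pair is invariant under multiplication by $H$. Hence each $x_i$ is uniform on $H$, and we take expectations.

Suppose $p\equiv3\pmod4$ and $p\ge19$. Now $R(0)=0$, and $R(y)=\frac12(k-\chi(y))$ for $y\neq0$. We claim that for every $m$,
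$$T(m):=\sum_{x\in H}R(m-x)\ge\tfrac12k(k-1).$$
If $m\notin H$, each term is at least $\frac{k-1}2$. If $m\in H$, one term vanishes, $R(m)=\frac{k-1}2$ terms equal $\frac{k-1}2$, and the other $\frac{k-1}2$ terms equal $\frac{k+1}2$. This proves the claim.

Put $D_i:=\max F_i-\E F_i$, and relabel so that $D_4$ is largest. Let $x_4$ maximize $F_4$, and choose $(x_1,x_2,x_3)\in H^3$ uniformly subject to having sum $m:=n-x_4$. For $i\le3$, the probability that $x_i=x$ is
$$\frac{R(m-x)}{T(m)}\le\frac{k+1}{k-1}\cdot\frac1k\le\frac5{4k}.$$
So the expectation of $\max F_i-F_i(x_i)$ is at most $\frac54D_i$. The expectation of $\sum_{i\le4}F_i(x_i)$ is therefore at least $\sum_{i\le4}\E F_i+D_4-\frac14(D_1+D_2+D_3)$, which suffices.

Finally let $p=11$, so that $H=\{1,3,4,5,9\}$. Again we find a random solution with every coordinate uniform. For $n=0$, multiply $(1,3,3,4)$ by a uniform element of $H$. Otherwise we may scale by an element of $H$ and assume $n\in\{1,10\}$. Pick a multiset from the appropriate row below, with probability equal to its weight divided by $55$, and order it at random.
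$$\begin{array}{c|ccccc}
n=1&\{3,3,3,3\}&\{1,3,4,4\}&\{1,1,5,5\}&\{4,5,5,9\}&\{1,4,9,9\}\\
\text{weight}&9&8&10&12&16\\ \hline
n=10&\{1,1,4,4\}&\{1,1,3,5\}&\{1,3,3,3\}&\{3,4,5,9\}&\{5,9,9,9\}\\
\text{weight}&9&12&2&26&6
\end{array}$$
In each row, every element of $H$ has total weighted multiplicity $44$, as required.
\end{proof}

Lemma \ref{four} is used in the following selection result for a single prime. We postpone its proof to Section \ref{selection}.

\begin{proposition}\label{oneprime}
Let $p\ge7$ be prime, and let $f_1,\dots,f_5:H_p\to[0,1]$ have means $\gam_1,\dots,\gam_5$. If $p=7$, assume that $\gam$ is good. If $p\ge11$, assume only that $\min_i\gam_i>0$ and $\sum_i\gam_i>3$. Then every $n\in\Z/p\Z$ has a heavy representation.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{modular}]
Write $H_q=H_7\times\prod_{p\mid q'}H_p\times H_{3\cdot2^a}$. Average each $f_i$ over all coordinates but the first, and apply Proposition \ref{oneprime} with $p=7$. This fixes $x_1,\dots,x_5$ modulo $7$, with the correct sum. The restrictions of the $f_i$ to the chosen fibres have positive means with sum greater than $3$. Repeat this for each $p\mid q'$ in turn.

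We are left with five functions on $H_{3\cdot2^a}$, which we still call $f_i$. Their means are positive and sum to more than $3$. Relabel so that $f_1,f_2$ have the largest means; then $\E f_1+\E f_2>1$. Let $x_3,x_4,x_5$ maximize $f_3,f_4,f_5$.

The set $H_{3\cdot2^a}$ consists of all residues that are $1$ modulo $24$. So if $x_1$ is uniform on it, then so is $x_2:=n-x_1-x_3-x_4-x_5$. Some choice thus has $f_1(x_1)+f_2(x_2)\ge\E f_1+\E f_2>1$. Both terms are then positive, and the representation is heavy.
\end{proof}

\section{Converting to Primes}\label{primes}

We first decide how large each prime $p_i$ should be, and whether $p_i^2$ should be $+1$ or $-1$ modulo $5$. In the next lemma, $u_\pm(t)$ stands for the relative density of $A$ among the primes $p$ near $t\sqrt n$ with $p^2\equiv\pm1\pmod5$.

\begin{lemma}\label{sizes}
Let $\delta>\frac23$, and let $u_+,u_-:[0,1]\to[0,1]$ be measurable with
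$$\int_0^x\big(u_+(t)+u_-(t)\big)\,dt\ge2\delta x\qquad(0<x\le1).$$
Let $Z$ be a null set and let $\rho\in\{0,1,-1\}$. Then there are $t_1,\dots,t_5\in(0,1)\setminus Z$ and signs $\ep_1,\dots,\ep_5\in\{\pm1\}$ such that
$$\sum_it_i^2=1,\qquad\sum_i\ep_i\equiv\rho\pmod5,\qquad\big(u_{\ep_i}(t_i)\big)_{i=1}^5\text{ is good}.$$
\end{lemma}

\begin{proof}
Call $(v_1,v_2,v_3)\in((0,1)\setminus Z)^3$ a \emph{rich triple of radius $r$} if
$$\sum_jv_j^2=r^2\qquad\text{and}\qquad\sum_j\big(u_+(v_j)+u_-(v_j)\big)>4.$$
Rich triples exist for every $r\in(0,1]$. Indeed, take a uniform point on the sphere of radius $r$ in $\R^3$. By Archimedes' theorem, the absolute value $v_j$ of each coordinate is uniform on $[0,r]$. So the second sum has expectation at least $6\delta>4$.

Choose $v_0\in(0,\frac12)\setminus Z$ so that $a_\pm:=u_\pm(v_0)$ satisfy $a_++a_->\frac43$. Both $a_\pm$ exceed $\frac13$, and one of them exceeds $\frac23$. Let $(v_1,v_2,v_3)$ be a rich triple of radius $(1-2v_0^2)^{1/2}$.

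Suppose first that $\rho=\pm1$. Put $x_j:=u_{-\rho}(v_j)$ and $y_j:=u_\rho(v_j)$, and relabel so that $x_j-y_j$ is largest for $j=1$. We take the points $(v_0,v_0,v_1,v_2,v_3)$ with signs $(+1,-1,-\rho,\rho,\rho)$. We must show that $(a_+,a_-,x_1,y_2,y_3)$ is good.

Let $P:=x_1+y_2+y_3$. It is the largest of the three sums formed from one $x$ and the two other $y$'s. Since $\sum_j(x_j+y_j)>4$ and $\sum_jx_j\le3$,
$$P\ge\frac13\Big(\sum_jx_j+2\sum_jy_j\Big)>\frac53.$$
For $j=2,3$ we have $y_1+x_j\le x_1+y_j\le1+\min(x_1,y_j)$, and therefore
$$4<P+y_1+x_2+x_3\le P+2+\min(x_1,y_j).$$
Thus $P+z>2$ for each $z\in\{x_1,y_2,y_3\}$. This forces $z>0$, since $z=0$ would give $P\le2$. The five entries sum to more than $\frac43+\frac53=3$, and adding any one entry to this sum gives more than $\frac{10}3$. So condition (a) holds.

Now suppose that $\rho=0$. We take all five signs equal. If the six numbers $u_\pm(v_j)$, $1\le j\le3$, are positive, we use the points $(v_0,v_0,v_1,v_2,v_3)$. The two choices of sign give vectors whose sums total more than $\frac83+4$. One of them has sum greater than $\frac{10}3$, and so satisfies (a).

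Otherwise, say that $u_+(v_1)$ or $u_-(v_1)$ vanishes. The four numbers $u_\pm(v_2),u_\pm(v_3)$ then sum to more than $3$, so $u_\ep(v_2)+u_\ep(v_3)>1$ for both signs $\ep$. Take a new rich triple $(v_1',v_2',v_3')$ of radius $(1-v_2^2-v_3^2)^{1/2}$. For some sign $\ep$ we have $\sum_ju_\ep(v_j')>2$. With that sign, the points $(v_1',v_2',v_3',v_2,v_3)$ satisfy (b).
\end{proof}

We next state the two analytic results that we quote. For a large integer $X$, put
$$w:=\tfrac12\log\log X,\qquad W:=32\prod_{p\le w}p,\qquad N:=\lfloor X^2/W\rfloor+1.$$
Then $W\le\log X$. Represent each $b\in H_W$ by an integer in $(-W,0)$, and define $\nu_b:[N]\to[0,\infty)$ by
$$\nu_b(m):=\begin{cases}\frac{|H_W|}W\,2p\log p&\text{if }Wm+b=p^2\text{ for a prime }p\le X,\\0&\text{otherwise.}\end{cases}$$

\begin{lemma}[Chow \cite{chow}]\label{majorant}
As $X\to\infty$, uniformly in $b\in H_W$, we have $\|\wh{\nu_b}-\wh{1_{[N]}}\|_\infty=o(N)$. Moreover, $\|\wh F\|_{9/2}\ll N^{7/9}$ whenever $|F|\le\nu_b$, with an absolute implied constant.
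\end{lemma}

These are the Fourier decay and restriction estimates of \cite{chow} in degree $2$, where every exponent above $4$ is allowed. That paper fixes a class $b$ in advance, but the proofs of the two estimates do not depend on the choice.

\begin{lemma}[Salmensuu {\cite[Section 3]{salmensuu}}]\label{transference}
Let $0<\tau<1$ and $K\ge1$. There are $\eta,\kappa>0$ such that the following holds for all large $M$. For $1\le i\le5$, let $0\le F_i\le\lambda_i$ be functions on $[M]$ with
$$\|\wh{\lambda_i}-\wh{1_{[M]}}\|_\infty\le\eta M,\qquad\|\wh{F_i}\|_{9/2}\le KM^{7/9},\qquad\E F_i>\frac\tau2.$$
If $\sum_i\E F_i>\frac52(1+\tau)$, then $(F_1*\dots*F_5)(m)>0$ for every integer $m$ with $|m-\frac52M|\le\kappa M$.
\end{lemma}

We need the Fourier decay of $\nu_b$ on subintervals too.

\begin{lemma}\label{local}
Uniformly in $b\in H_W$, in $\theta$, and in intervals $I\subseteq[N]$, we have $\sum_{m\in I}(\nu_b(m)-1)e(m\theta)=o(N)$.
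\end{lemma}

\begin{proof}
Put $G:=\nu_b-1_{[N]}$. Fix a small $\xi>0$, and let $\ell:=\lfloor\xi N\rfloor$. Choose functions $\psi^-\le1_I\le\psi^+$ with $\sum_m(\psi^+-\psi^-)(m)\ll\xi N$, each of the form $\ell^{-1}1_J*1_{[\ell]}$ for a possibly empty interval $J$ of length $O(N)$. Cauchy--Schwarz and Parseval give $\|\wh{\psi^\pm}\|_1\ll\xi^{-1/2}$. Hence $\|\wh{G\psi^\pm}\|_\infty=o(N)$ by Lemma \ref{majorant}. Since $|G|\le G+2$, we also have
$$\sum_m|G|\,(1_I-\psi^-)\le\sum_m(G+2)(\psi^+-\psi^-)\ll\xi N+o(N).$$
So $\|\wh{G1_I}\|_\infty\ll\xi N+o(N)$, and $\xi$ was arbitrary.
\end{proof}

Optimality in both theorems was shown in the introduction, so it remains to produce the representations.

\begin{proof}[Proof of Theorem \ref{five}]
Let $\delta:=\underline d(A)>\frac23$. Suppose that, for some $\rho\in\{0,1,-1\}$, infinitely many $n$ with $n\equiv5\pmod{24}$ and $n\equiv\rho\pmod5$ have no representation. All limits below are taken along such $n$.

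For each sign $\ep$, let $\mu_n^\ep$ be the measure on $[0,1]$ that gives mass $2(\log p)/\sqrt n$ to the point $p/\sqrt n$, for every $p\in A$ with $p\le\sqrt n$ and $p^2\equiv\ep\pmod5$. The prime number theorem modulo $5$ gives $\limsup_n\mu_n^\ep(J)\le|J|$ for every interval $J$. Passing to a subsequence, we may assume that $\mu_n^\pm$ converge weakly to $u_\pm(t)\,dt$, where $0\le u_\pm\le1$. Partial summation gives $\sum_{p\in A,\,p\le Y}\log p\ge(\delta-o(1))Y$, so $u_\pm$ satisfy the hypothesis of Lemma \ref{sizes}.

Apply that lemma, with $Z$ the set of points that are not Lebesgue points of both functions. We obtain $t_i$ and $\ep_i$. For small $h>0$, put
$$J_i:=\{t>0:|t^2-t_i^2|\le h/2\},\qquad\gam_i:=\frac1h\int_{J_i}2t\,u_{\ep_i}(t)\,dt.$$
Then $\gam_i\to u_{\ep_i}(t_i)$ as $h\to0$. Fix $h$ so small that every $J_i$ is a compact subinterval of $(0,1)$ and $\gam$ is good. Then fix $0<\tau<\frac15$ such that every vector of $[0,1]^5$ within $2\tau$ of $\gam$ in each coordinate is good.

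Take $X:=\lfloor\sqrt n\rfloor$, and set
$$M:=\lfloor hn/W\rfloor,\qquad L_i:=\lfloor(t_i^2-h/2)n/W\rfloor.$$
For large $n$ we have $L_i+[M]\subseteq[N]$ and $M\gg_hN$. For $m\in[M]$, let $F_{i,b}(m):=\nu_b(L_i+m)$ if $W(L_i+m)+b$ is the square of an element of $A$, and let $F_{i,b}(m):=0$ otherwise.

Put $g_i(b):=\E F_{i,b}$. Lemma \ref{local} with $\theta=0$ gives $g_i(b)\le1+o(1)$. Exactly half of the $b\in H_W$ satisfy $b\equiv\ep_i\pmod5$, and the average of $g_i$ over them is
$$\frac2{hn}\sum_{\substack{p\in A,\ p/\sqrt n\in J_i\\p^2\equiv\ep_i\ (\mathrm{mod}\ 5)}}2p\log p+o(1)=\frac1h\int_{J_i}2t\,d\mu_n^{\ep_i}+o(1)=\gam_i+o(1).$$

Identify these classes $b$ with $H_{W/5}$, and define $f_i:=\min(1,(g_i-\tau)_+)$ on $H_{W/5}$. For large $n$ we have $|\E f_i-\gam_i|\le2\tau$, so Theorem \ref{modular} applies with $q=W/5$. Since also $\sum_i\ep_i\equiv n\pmod5$, we obtain $b_1,\dots,b_5\in H_W$ with
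$$\sum_ib_i\equiv n\pmod W,\qquad\min_ig_i(b_i)>\tau,\qquad\sum_ig_i(b_i)>3>\tfrac52(1+\tau).$$

Because $\sum_it_i^2=1$, the integer
$$m:=\frac{n-\sum_ib_i}W-\sum_iL_i$$
equals $\frac52M+O(1)$. Put $F_i:=F_{i,b_i}$ and $\lambda_i:=\nu_{b_i}(L_i+\cdot)$ on $[M]$. By Lemmas \ref{majorant} and \ref{local}, these satisfy the hypotheses of Lemma \ref{transference} for large $n$, with $K$ depending only on $h$. So there are $m_i\in[M]$ with $\sum_im_i=m$ and $F_i(m_i)>0$. Each $W(L_i+m_i)+b_i$ is the square of an element of $A$, and these five numbers sum to $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Let $\underline d(A)>\frac23$. As this exceeds $\frac12$, we can fix $p_+,p_-\in A$, both larger than $5$, with $p_\pm^2\equiv\pm1\pmod5$. Let $n\equiv6\pmod{24}$. Both $n-p_+^2$ and $n-p_-^2$ are $5$ modulo $24$, and at least one of them is $0$, $1$, or $4$ modulo $5$. Theorem \ref{five} applies to that one when $n$ is large.
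\end{proof}

\section{Solving the Selection Problem}\label{selection}

It remains to prove Proposition \ref{oneprime}. Averaging over selections of sorted values is also the approach of \cite{shao,lmrv,zhao2}; the selections below are tailored to the threshold $3$.

\begin{proof}[Proof of Proposition \ref{oneprime}]
Put $k:=\frac{p-1}2$, and suppose that some $n$ has no heavy representation.

\medskip
\noindent\underline{Step 1}: Reduction to a covering problem.
\medskip

List the values of $f_i$ as $f_i^*(0)\ge\dots\ge f_i^*(k-1)$, and let $\sigma_i\ge1$ be the number of positive ones. Relabel so that $\sigma_1\ge\dots\ge\sigma_5$. A \emph{cell} is a pair $(i,j)$ with $0\le j<\sigma_i$, and its value is $f_i^*(j)$. The values of all cells sum to $k\sum_i\gam_i>3k$. In particular, $\sum_i\sigma_i>3k$.

Call an integer vector $r=(r_1,\dots,r_5)$ with $0\le r_i<\sigma_i$ \emph{admissible} if
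$$\sum_ir_i\ge2k,\qquad\text{or if}\qquad p=7,\quad\sum_ir_i\ge5,\quad\max_ir_i=2.$$
Let $B_i\subseteq H_p$ consist of $r_i+1$ points carrying the largest values of $f_i$. If $r$ is admissible, then $B_1+\dots+B_5=\Z/p\Z$.

In the first case this is the Cauchy--Davenport theorem. In the second, one of the sets is $H_7=\{1,2,4\}$. Shrink the other four so that their $r_i$ sum to $3$; then one of them, say $B$, has exactly two elements. Every nonzero residue is a difference of two elements of $H_7$ in exactly one way, so $|H_7+B|=5$. The remaining three sets have a sumset of size at least $3$, and Cauchy--Davenport finishes the claim.

Since $n$ has no heavy representation, it follows that
\begin{equation}\label{light}
\sum_if_i^*(r_i)\le3\qquad\text{for every admissible }r.
\end{equation}
Say that $r$ \emph{covers} the five cells $(i,r_i)$. If $L$ admissible vectors together cover all but at most $3(k-L)$ cells, then the total value of the cells is at most $3L+3(k-L)=3k$. This is a contradiction. We call such a family a \emph{cover of length $L$}.

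\medskip
\noindent\underline{Step 2}: The case $p\ge11$ and $\sigma_3=k$.
\medskip

Let $x_5$ maximize $f_5$. Then $t:=f_5(x_5)\ge k\gam_5/\sigma_5\ge k\gam_5/\sigma_4$. Put $F_i:=f_i$ for $i\le3$; these functions are everywhere positive. Let $F_4$ equal $f_4$ where $f_4>0$, and $-t$ elsewhere. By Lemma \ref{four}, there are $x_1,\dots,x_4$ with sum $n-x_5$ and
$$t+\sum_{i\le4}F_i(x_i)\ge t+\sum_{i\le4}\gam_i-\Big(1-\frac{\sigma_4}k\Big)t\ge\sum_{i\le5}\gam_i>3.$$
If $f_4(x_4)=0$, the left side would be at most $3$. So $(x_1,\dots,x_5)$ is a heavy representation, a contradiction.

\medskip
\noindent\underline{Step 3}: The case $p\ge11$ and $\sigma_3<k$.
\medskip

Let $L$ be the least positive integer with
\begin{equation}\label{Ldef}
\sum_i(\sigma_i-L)_+\le3(k-L).
\end{equation}
The inequality holds at $k-1$, so $L\le k-1$. It fails at $0$, and hence at $L-1$. With $I:=\{i:\sigma_i\ge L\}$, this says that
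\begin{equation}\label{fails}
\sum_{i\in I}(\sigma_i-L+1)\ge3(k-L+1)+1.
\end{equation}
Each term is at most $k-L+1$, so $|I|\in\{4,5\}$. If $L=k-1$, then \eqref{fails} and $\sigma_3<k$ force $\sigma=(k,k,k-1,k-1,k-1)$, and so $|I|=5$.

We choose permutations $\pi_i$ of $\{0,\dots,L-1\}$, for $i\in I$, such that for all $j$,
\begin{equation}\label{perms}
\sum_{i\in I}\pi_i(j)\le\begin{cases}2(L-1)&\text{if }|I|=4,\\2(L-1)+\lfloor L/2\rfloor&\text{if }|I|=5.\end{cases}
\end{equation}
The two permutations $j$ and $L-1-j$ have constant sum $L-1$. So it is enough to find three permutations whose sum is at most $L-1+c$, where $c:=\lfloor L/2\rfloor$. Start with $j$ and $(j+c)\bmod L$. If $L=2c+1$, their sum takes each of the values $c,c+1,\dots,3c$ once. If $L=2c$, it takes each of $c,c+2,\dots,3c-2$ twice. In both cases, a third permutation ordered oppositely to this sum does the job.

For $0\le j<L$, define a vector $r(j)$ by
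$$r_i(j):=\begin{cases}\sigma_i-1-\pi_i(j)&\text{if }i\in I,\\\min(j,\sigma_i-1)&\text{if }i\notin I.\end{cases}$$
These $L$ vectors cover all but $\sum_i(\sigma_i-L)_+$ cells. By \eqref{Ldef}, they form a cover provided they are admissible. From \eqref{fails} we get $\sum_{i\in I}(\sigma_i-1)\ge3(k-L)+4+|I|(L-2)$, so \eqref{perms} gives
$$\sum_ir_i(j)\ge\begin{cases}3k-L-2&\text{if }|I|=4,\\3k-4-\lfloor L/2\rfloor&\text{if }|I|=5.\end{cases}$$

The first bound is at least $2k$, because $|I|=4$ implies $L\le k-2$. Since $k\ge5$ and $L\le k-1$, the second is at least $2k$ unless $k=5$ and $L=4$. In that one case $\sigma=(5,5,4,4,4)$, and
$$(4,4,0,1,1),\quad(3,2,3,0,2),\quad(2,1,2,2,3),\quad(1,3,1,3,3)$$
are admissible and miss only three cells. So they form a cover of length $4$.

\medskip
\noindent\underline{Step 4}: The case $p=7$.
\medskip

Here $k=3$. Suppose first that $\gam$ satisfies (b), and for this paragraph use the ordering in (b). By averaging, some cyclic shift $(r_1,r_2,r_3)$ of $(0,1,2)$ has $\sum_{i\le3}f_i^*(r_i)>2$. Likewise some $(r_4,r_5)\in\{(0,2),(1,1),(2,0)\}$ has $f_4^*(r_4)+f_5^*(r_5)>1$. All five values must be positive, so $r$ is admissible. This contradicts \eqref{light}.

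Now suppose that $\gam$ satisfies (a). Some mean exceeds $\frac23$, so $\sigma_1=3$. Also $\sum_i\sigma_i\ge10$. If $\sum_i\sigma_i\le11$, then the single vector $(\sigma_i-1)_i$ is admissible and misses at most six cells, so it is a cover.

If $\sum_i\sigma_i\ge12$, then either $\sigma=(3,3,3,3,\sigma_5)$ with $\sigma_5\le2$, or $\sigma$ appears in the following table next to a cover.
$$\begin{array}{c|l}
\sigma&\text{cover}\\\hline
(3,3,2,2,2)&(2,1,1,1,0),\ (1,2,1,0,1)\\
(3,3,3,2,1)&(2,2,1,0,0),\ (1,1,2,1,0)\\
(3,3,3,2,2)&(2,2,1,0,1),\ (1,1,2,1,0)\\
(3,3,3,3,3)&(0,1,2,0,2),\ (1,2,0,1,1),\ (2,0,1,2,0)
\end{array}$$

So let $\sigma=(3,3,3,3,\sigma_5)$ with $\sigma_5\le2$. Put
$$S_j:=\sum_{i\le4}f_i^*(j),\qquad U:=\sum_{i\le4}\gam_i=\tfrac13(S_0+S_1+S_2).$$
Condition (a) gives $U+\gam_5>3$ and $U+2\gam_5>\frac{10}3$.

Apply \eqref{light} to $(2,2,1,0,0)$ and $(2,1,1,1,0)$, with weights $\frac23$ and $\frac13$, and average over all permutations of the first four coordinates. This yields $\frac1{12}(2S_0+5S_1+5S_2)+f_5^*(0)\le3$. Since $S_0\le4$, we get
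\begin{equation}\label{top}
5U+4f_5^*(0)\le16.
\end{equation}
If $\sigma_5=1$, then $f_5^*(0)=3\gam_5$. The left side of \eqref{top} is then at least $5(U+2\gam_5)>16$, a contradiction.

If $\sigma_5=2$, treat $(2,1,1,0,1)$ and $(2,2,0,0,1)$ in the same way, again with weights $\frac23$ and $\frac13$. This yields $U+f_5^*(1)\le3$. Adding four times this to \eqref{top}, and using $f_5^*(0)+f_5^*(1)=3\gam_5$, we obtain $9U+12\gam_5\le28$. But
$$9U+12\gam_5=6(U+\gam_5)+3(U+2\gam_5)>28.$$
This contradiction completes the proof.
\end{proof}

\end{document}
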